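\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{restated}{Theorem \ref{t:matroid}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\size}[1]{\langle #1\rangle}

\title{A short proof of the existence of linked and lean tree-decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erde proved two general theorems on linked and lean tree-decompositions, which extend results of Thomas and of Geelen, Gerards and Whittle, and deduced that every matroid $M$ has a lean tree-decomposition of width $\tw(M)$. We give a short, self-contained proof of his theorems. We break ties in advance by a quadratic perturbation, and then take a tree with as few heavy paths as possible. The proof also gives a tree which is linked and lean at the same time.
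\end{abstract}

\section{Introduction}
A \emph{tree-decomposition} of a graph $G$ assigns a \emph{bag} $V_t\subseteq V(G)$ to each vertex $t$ of a tree $T$, in such a way that every edge of $G$ lies in a bag and the bags containing any given vertex of $G$ form a non-empty subtree. Its \emph{width} is $\max_t |V_t|-1$, and the least possible width is the \emph{tree-width} $\tw(G)$.

\begin{defn}
A tree-decomposition is \emph{lean} if, whenever $Z_1\subseteq V_{t_1}$ and $Z_2\subseteq V_{t_2}$ are sets of the same size $k$ which are not joined by $k$ disjoint paths in $G$, some edge $uv$ of the $t_1$--$t_2$ path in $T$ has $|V_u\cap V_v|<k$.
\end{defn}

The following theorem sharpens a tool from the work of Robertson and Seymour \cite{RS} on well-quasi-ordering.

\begin{theorem}[Thomas \cite{T}]\label{t:thomas}
Every graph $G$ has a lean tree-decomposition of width $\tw(G)$.
\end{theorem}

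A short proof was found by Bellenbaum and Diestel \cite{BD}, and Geelen, Gerards and Whittle \cite{GGW} proved a related theorem on linked branch-decompositions. Working with the $S$-trees of Diestel and Oum \cite{DO1,DO2}, Erde \cite{E} generalised these results to arbitrary families of stars which are fixed under shifting. He proved one theorem on linked trees and one on lean trees, and from the second he deduced a matroid version of Theorem \ref{t:thomas}.

In this paper we give a simpler proof of both of his theorems, in their full generality (Theorems \ref{t:link} and \ref{t:lean}). In the setting of the second we get one tree with both properties, which is suggested as likely at the end of \cite[Section 4]{E}. For matroids this reads as follows.

\begin{restated}
Every matroid $M$ has a tree-decomposition of width $\tw(M)$ which is both lean and linked.
\end{restated}

We keep the outline common to \cite{BD,GGW,E}. If a tree fails to have the desired property, then some separation $x$ has unexpectedly low order $\ell$, and we join two copies of the tree, one restricted to each side of $x$. Neither copy of a bag or an edge is larger than the original, and if one is equally large then the other has size at most $\ell$. This makes some potential drop. Most of the work in \cite{E} lies in the last two steps, and we change both.

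First, in \cite{E} the separation $x$ is chosen to be nested with as much of the tree as possible, and the case of equality is settled by uncrossing and by distinguishing the ways in which separations can be nested. We instead perturb the order function, before choosing a tree, so that submodularity is strict except in trivial cases. Any $x$ of least order will then do. Tie-breaking by perturbation is a familiar device, used for separation systems in \cite{EKT,vBD} to make order functions injective. For lean trees we need a perturbation which also controls the sizes of bags, and it is enough to replace the rank function $r$ by $Nr-r^2$ for large $N$.

Second, the potentials in \cite{GGW,E} record both the size and the number of components of the part of the tree above each level, and they are analysed level by level. We just count paths according to their minimum weight, as Bellenbaum and Diestel count bags according to their size. One short lemma then serves for both theorems.

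Section \ref{s:back} contains the definitions and tools. We treat linked trees in Section \ref{s:link}, lean trees in Section \ref{s:lean}, and graphs and matroids in Section \ref{s:app}. There we also note that leanness of matroid tree-decompositions, as defined in \cite{E}, can on its own be achieved by a direct construction.

\section{Background material}\label{s:back}
\subsection{Notation}
Trees are finite, and $tTt'$ is the path between $t$ and $t'$ in a tree $T$. A path may consist of a single vertex. For oriented edges we write $\vec e\le\vec f$ if some path, traversed in one direction, has $\vec e$ as its first edge and $\vec f$ as its last. We write $\sigma+a$ for the multiset obtained by adding $a$ to $\sigma$.

\subsection{Separation systems}
A \emph{separation} of a finite set $V$ is a pair $s=(A,B)$ with $A\cup B=V$, and its inverse is $s^*=(B,A)$. We write $(A,B)\le(C,D)$ if $A\subseteq C$ and $B\supseteq D$. This is a lattice order, reversed by $*$, with
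\[
(A,B)\wedge(C,D)=(A\cap C,B\cup D),\qquad (A,B)\vee(C,D)=(A\cup C,B\cap D).
\]
A \emph{universe} is a set $S$ of separations closed under $*$, $\wedge$ and $\vee$. An \emph{order function} on $S$ is a map $s\mapsto|s|\ge0$ with $|s^*|=|s|$ and $|s\wedge x|+|s\vee x|\le|s|+|x|$. It is \emph{grounded} if $|s\vee x|\le|x|$ whenever $s^*\le x$. For $a\le b$ let
\[
\lambda(a,b)=\min\{|x| : x\in S,\ a\le x\le b\}.
\]
We say that $x$ is \emph{linked to} $a$ if $a\le x$ and $|x|=\lambda(a,x)$.

By a \emph{rank function} we mean any non-decreasing submodular function $r\colon2^V\to\N$. It gives the order function $|(A,B)|_r=r(A)+r(B)-r(V)$. A set $X$ \emph{spans} a set $Y$ if $r(X\cup Y)=r(X)$. We call $r$ \emph{strict} if $r(X\cup Y)+r(X\cap Y)=r(X)+r(Y)$ holds only when one of $X,Y$ spans the other.

\subsection{$S$-trees over sets of stars}
A \emph{star} is a finite multiset $\{s_1,\dots,s_n\}$ of separations in $S$ with $s_i\le s_j^*$ for all $i\ne j$. An \emph{$S$-tree} is a tree $T$ with a \emph{label} $\alpha(u,v)\in S$ on each oriented edge, such that $\alpha(v,u)=\alpha(u,v)^*$. We usually call it just $T$. The order of an edge is the order of its label. Let $\sigma_t$ be the multiset of labels of the edges pointing to $t$. The tree is \emph{over} a family $\F$ of stars if $\sigma_t\in\F$ for all $t$. In that case $\vec e\le\vec f$ implies $\alpha(\vec e)\le\alpha(\vec f)$, as one sees by considering consecutive edges. A separation $a$ is \emph{addable} at $t$ if $\sigma_t+a\in\F$.

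\begin{defn}\label{d:link}
An $S$-tree over $\F$ is \emph{linked} if for all $\vec e\le\vec f$ some edge of the path from $\vec e$ to $\vec f$, inclusive, has order $\lambda(\alpha(\vec e),\alpha(\vec f))$.
\end{defn}

\begin{defn}\label{d:lean}
Let the order function be $|\cdot|_r$. An $S$-tree over $\F$ is \emph{$\F$-lean} if the following holds for all vertices $t_1,t_2$, possibly equal. If $a_i=(A_i,B_i)$ is addable at $t_i$ for $i=1,2$, and $a_1\le a_2^*$, then either $\lambda(a_1,a_2^*)\ge\min\{r(A_1),r(A_2)\}$ or some edge of $t_1Tt_2$ has order $\lambda(a_1,a_2^*)$.
\end{defn}

In both definitions the labels along the path lie between the two given separations, so no edge of the path has order less than the value of $\lambda$ in question.

\subsection{Shifting $S$-trees}
The \emph{shift onto $x$} of a star $\{s_0,\dots,s_n\}$ with a distinguished member $s_0$ is
\[
\{s_0\vee x,\ s_1\wedge x^*,\ \dots,\ s_n\wedge x^*\}.
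\]
It is again a star, since $s_0\vee x\le s_j^*\vee x=(s_j\wedge x^*)^*$ for $j\ge1$ and the other members have only decreased.

\begin{defn}
A family $\F$ of stars is \emph{fixed under shifting} if the shift of $\{s_0,\dots,s_n\}\in\F$ onto $x$ lies in $\F$ whenever $x$ is linked to some $a\le s_0$ which occurs in a star of $\F$.
\end{defn}

The definition in \cite{E} is phrased in terms of trees. It implies this one: apply it to a tree with consecutive edges labelled $a$ and $s_0$. The theorems in \cite{E} concern families of stars in $S_k=\{s\in S:|s|<k\}$. Every $S$-tree over such a family has all its labels in $S_k$, so we need not mention $k$.\footnote{In \cite{E} it is $S_k$, rather than $V$, that is taken to be finite. This makes no difference. Section \ref{s:lean} does not use that $V$ is finite. In Section \ref{s:link} one can pass to the finite universe generated by $S_k$, and identify elements of $V$ which lie in the same sides of all its separations.}

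An order function $\|\cdot\|$ \emph{refines} $|\cdot|$ if $|x|<|y|$ implies $\|x\|<\|y\|$. On any set of separations, a minimiser of $\|\cdot\|$ is then a minimiser of $|\cdot|$. This gives the following.

\begin{lemma}\label{l:refine}
Let $\|\cdot\|$ refine $|\cdot|$. A family which is fixed under shifting for $|\cdot|$ is so for $\|\cdot\|$, and a tree which is linked for $\|\cdot\|$ is linked for $|\cdot|$.\qed
\end{lemma}

For the rest of this subsection the order function is $|\cdot|_r$. The \emph{size} of a star $\sigma$ is
\[
\size\sigma=r(V)-\sum_{(C,D)\in\sigma}\bigl(r(V)-r(D)\bigr).
\]
Adding a member cannot increase the size, and $\size{\{s,s^*\}}=|s|$.

Let $\sigma=\{(C_1,D_1),\dots,(C_n,D_n)\}$ be a star, let $X\subseteq V$, and put $X_j=X\cap D_1\cap\dots\cap D_j$. Any two of the $D_j$ cover $V$, so $D_j\cup X_{j-1}=D_j\cup X$. Submodularity for the pair $D_j,X_{j-1}$ therefore reads
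\begin{equation}\label{e:step}
r(D_j\cup X)-r(D_j)\le r(X_{j-1})-r(X_j).
\end{equation}
Summing over $j$ with $X=V$ gives $\size\sigma\ge r(\bigcap_j D_j)\ge0$. Hence, if $\sigma+a$ is a star and $a=(A,B)$, then
\begin{equation}\label{e:low}
\size\sigma\ge r(A)\qquad\text{and so}\qquad\size{\sigma+a}\ge|a|.
\end{equation}

Part (a) of the next lemma is known \cite{DO2,E}. The other two parts replace the analysis of equality in \cite{E}.

\begin{lemma}\label{l:size}
Let $\sigma=\{s_0,\dots,s_n\}$ be a star with $s_j=(C_j,D_j)$, let $x=(X,Y)$ be linked to some $a\le s_0$, and let $\sigma'$ be the shift of $\sigma$ onto $x$.
\begin{enumerate}
\item[\rm(a)] $\size{\sigma'}\le\size\sigma$.
\item[\rm(b)] If $X$ spans one of $D_0,\dots,D_n$, then $\size{\sigma'}\le|x|$.
\item[\rm(c)] If $r$ is strict and $\size{\sigma'}=\size\sigma>|x|$, then $Y$ spans $D_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
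By definition,
\begin{equation}\label{e:shift}
\size{\sigma'}=r(D_0\cap Y)-\sum_{j=1}^n\bigl(r(V)-r(D_j\cup X)\bigr).
\end{equation}

(a) Let $y=x\wedge s_1^*\wedge\dots\wedge s_n^*$. Then $a\le y\le x$, so $|y|\ge|x|$. The first side of $y$ is $X_n=X\cap D_1\cap\dots\cap D_n$, and its second side is contained in $D_0\cup Y$. By submodularity and \eqref{e:step},
\begin{align*}
\size{\sigma'}-\size\sigma&=r(D_0\cap Y)-r(D_0)+\sum_{j=1}^n\bigl(r(D_j\cup X)-r(D_j)\bigr)\\
&\le r(Y)-r(D_0\cup Y)+r(X)-r(X_n)\ \le\ |x|-|y|\ \le\ 0.
\end{align*}

(b) It is enough to show that $\size{\sigma'}\le r(D_j\cup X)+r(Y)-r(V)$ for every $j$. For $j\ge1$ this is immediate from \eqref{e:shift}. For $j=0$ use $\size{\sigma'}\le r((D_0\cup X)\cap Y)$ and submodularity.

(c) Here \eqref{e:step} is an equality for every $j\ge1$. As $r$ is strict, $r(D_j\cup X)$ equals $r(D_j)$ or $r(X_{j-1})$. In the second case $X$ would span $D_j$, contrary to (b). So the sum in the proof of (a) vanishes, which leaves $r(D_0\cap Y)=r(D_0)$. Submodularity now gives $r(D_0\cup Y)\le r(Y)$.
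\end{proof}

\subsection{Splitting $S$-trees}\label{s:split}
Let $\F$ be fixed under shifting, and let $T$ be an $S$-tree over $\F$ which fails one of Definitions \ref{d:link} and \ref{d:lean}. We recall the construction of a new tree from \cite{E}, treating both cases together. We need subtrees $T_1,T_2$ with roots $t_1,t_2$, and separations $a_1\le a_2^*$.
\begin{enumerate}
\item[(I)] If $\vec e\le\vec f$ show that $T$ is not linked, let $a_1=\alpha(\vec e)$ and $a_2=\alpha(\vec f)^*$. Let $t_1$ be the head of $\vec e$ and $t_2$ the tail of $\vec f$. Let $T_1$ and $T_2$ be the components of $T-e$ and $T-f$ containing $t_1$ and $t_2$, respectively. Let $P_0$ be the path from $\vec e$ to $\vec f$, which lies in neither $T_1$ nor $T_2$.
\item[(II)] If $t_1,t_2,a_1,a_2$ show that $T$ is not $\F$-lean, let $T_1=T_2=T$ and $P_0=t_1Tt_2$.
\end{enumerate}
In both cases every edge of $P_0$ has order greater than $\ell=\lambda(a_1,a_2^*)$. Take any $x$ of order $\ell$ with $a_1\le x\le a_2^*$, and put $x_1=x$ and $x_2=x^*$. Then $x_i$ is linked to $a_i$.

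The \emph{split} $\hat T$ consists of disjoint copies of $T_1$ and $T_2$ and a new edge between their roots. If $c$ is a vertex, edge or path in $T_i$, we write $c^i$ for its copy in the copy of $T_i$. If an edge $c$ of $T_i$, directed away from $t_i$, has label $s$, then $s\ge a_i$, and we give $c^i$ the label $s\vee x_i$ in this direction. The new edge, directed towards $t_i^i$, gets the label $x_i=a_i\vee x_i$.

For $v\in T_i$ let $\sigma_v^i=\sigma_v$, except that in case (II) we let $\sigma^i_{t_i}=\sigma_{t_i}+a_i$. Thus $\sigma_v^i\in\F$. Its distinguished member is $a_i$ if $v=t_i$, and the label of the last edge of $t_iTv$ otherwise. The star of $\hat T$ at $v^i$ is the shift of $\sigma^i_v$ onto $x_i$, so $\hat T$ is an $S$-tree over $\F$.

We now define the potential. The \emph{pieces} of a tree will be its edges in Section \ref{s:link}, and its edges and vertices in Section \ref{s:lean}. The \emph{weight} $w(c)$ of an edge is its order, and that of a vertex $t$ is $\size{\sigma_t}$. Only finitely many weights are possible. The weight of a path containing at least one piece is the least weight of a piece on it; other paths are ignored. Let $n_p(T)$ be the number of paths of weight $p$ in $T$. We call $T$ \emph{minimal} if the sequence $(n_p(T))$, listed by decreasing $p$, is lexicographically least among all $S$-trees over $\F$. If there is an $S$-tree over $\F$, then there is a minimal one.

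\begin{lemma}\label{l:paths}
Let $T$ be minimal, and suppose that for $i=1,2$ every piece $c$ of $T_i$ satisfies
\begin{equation}\tag{$\star$}
w(c^i)\le w(c),\quad\text{and if } w(c^i)=w(c)>\ell\text{ and $c^{3-i}$ exists, then } w(c^{3-i})\le\ell.
\end{equation}
Then every path in $T$ of weight greater than $\ell$ has a copy of the same weight in $\hat T$.
\end{lemma}
\begin{proof}
Paths also satisfy $(\star)$, as we see by applying it to a lightest piece on the path. Suppose the lemma fails, and let $p>\ell$ be the largest weight of a path with no copy of the same weight.

Let $Q$ be a path of weight $q\ge p$ in $\hat T$. It avoids the new edge, which has weight $\ell$, so $Q=P^i$ for some path $P$ with $w(P)\ge q$. If $w(P)>q$, then by the choice of $p$ the other copy of $P$ has weight $w(P)$, and $(\star)$ gives $q\le\ell$, which is false. So $w(P)=q$, and by $(\star)$ the path $Q$ is the only copy of $P$ of this weight. Hence $Q\mapsto P$ is injective, and $n_q(\hat T)\le n_q(T)$ for all $q\ge p$. For $q=p$ the inequality is strict, since the offending path is not in the image. This contradicts the minimality of $T$.
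\end{proof}

\section{Linked $S$-trees}\label{s:link}
The following is \cite[Theorem 3.2]{E}, which generalises the theorem of Geelen, Gerards and Whittle.

\begin{theorem}\label{t:link}
Let $S$ be a universe with a grounded order function, and let $\F$ be a family of stars which is fixed under shifting. If there is an $S$-tree over $\F$, then there is a linked one.
\end{theorem}
\begin{proof}
We first remove the ties.

\begin{claim}
We may assume that $|s\wedge x|+|s\vee x|<|s|+|x|$ whenever $s$ and $x$ are incomparable.
\end{claim}
\begin{proof}[Proof of Claim]
Let $\delta(A,B)=|A|-|B|$ and $\|s\|=|s|+\varepsilon(|V|^2-\delta(s)^2)$, with $\varepsilon>0$ so small that $|x|<|y|$ implies $\|x\|<\|y\|$. The function $\delta$ is strictly increasing, $\delta(s^*)=-\delta(s)$, and $\delta(s\wedge x)+\delta(s\vee x)=\delta(s)+\delta(x)$. By strict convexity of the square, $\|\cdot\|$ is an order function with the required property. It is grounded, because $s^*\le x$ implies $s\vee x\ge x,x^*$ and hence $\delta(s\vee x)^2\ge\delta(x)^2$. By Lemma \ref{l:refine} we may use $\|\cdot\|$ in place of $|\cdot|$.
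\end{proof}

Let $T$ be minimal, with the edges as pieces. Suppose that $T$ is not linked, and split it as in (I). We check $(\star)$, taking $i=1$ by symmetry. Let $c$ be an edge of $T_1$, with label $s$ when directed away from $t_1$. Since $a_1\le s\wedge x\le x$, we have $|s\wedge x|\ge|x|$, and so $w(c^1)=|s\vee x|\le|s|=w(c)$.

Suppose that $|s\vee x|=|s|>\ell$. By the claim, $s$ and $x$ are comparable, and since $s\vee x\ne x$ we have $x\le s$. If $c^2$ exists, it is labelled either $s^*\vee x^*=x^*$ or $s\vee x^*$. Both have order at most $\ell$, the second by groundedness.

So Lemma \ref{l:paths} applies. But $P_0$ has weight greater than $\ell$ and has no copy at all, a contradiction.
\end{proof}

\section{$\F$-lean $S$-trees}\label{s:lean}
Without the word `linked', the following is \cite[Theorem 4.1]{E}.

\begin{theorem}\label{t:lean}
Let $S$ be a universe with order function $|\cdot|_r$ for a rank function $r$, and let $\F$ be a family of stars which is fixed under shifting. If there is an $S$-tree over $\F$, then there is one which is both $\F$-lean and linked.
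\end{theorem}
\begin{proof}
Again we begin with the ties.

\begin{claim}
We may assume that $r$ is strict.
\end{claim}
\begin{proof}[Proof of Claim]
Let $R=r(V)$ and $N=2R^2+1$. The function $\psi(z)=Nz-z^2$ is increasing on $[0,R]$. Put $\rho=\psi\circ r$. If $X$, $Y$ and $X\cup Y$ have ranks $p$, $q$ and $m$, then
\[
\rho(X\cup Y)+\rho(X\cap Y)\le\psi(m)+\psi(p+q-m)=\rho(X)+\rho(Y)-2(m-p)(m-q),
\]
so $\rho$ is a strict rank function. The numbers $|x|_\rho$ and $\rho(A)$ differ by at most $R^2$ from $N|x|_r$ and $Nr(A)$, respectively. Hence $|\cdot|_\rho$ refines $|\cdot|_r$, and $|x|_r<r(A)$ implies $|x|_\rho<\rho(A)$. It follows that a tree which is $\F$-lean for $\rho$ is $\F$-lean for $r$. Together with Lemma \ref{l:refine}, this allows us to use $\rho$ in place of $r$.
\end{proof}

Let $T$ be minimal, with the edges and vertices as pieces. Suppose that $T$ is not linked or not $\F$-lean, and split it as in (I) or (II). In case (II) we have $w(t_i)\ge r(A_i)>\ell$, by \eqref{e:low}. Also by \eqref{e:low}, a vertex is at least as heavy as each incident edge. So $w(P_0)>\ell$ in both cases.

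\begin{claim}\label{c:star}
Condition $(\star)$ holds. Moreover, in case {\rm(II)} we have $w(t_i^i)<w(t_i)$ for $i=1,2$.
\end{claim}
\begin{proof}[Proof of Claim]
For an edge $c$ of $T_i$ with label $s$ when directed away from $t_i$, let $\sigma_c^i=\sigma_c=\{s,s^*\}$, with $s$ distinguished. Then for every piece $c$ of $T_i$ we have $w(c)=\size{\sigma_c}$, while $w(c^i)$ is the size of the shift of $\sigma_c^i$ onto $x_i$. By Lemma \ref{l:size}(a),
\[
w(c^i)\le\size{\sigma_c^i}\le w(c).
\]
Suppose that $w(c^i)=w(c)>\ell$, say with $i=1$. Write $x=(X,Y)$, and let $(C,D)$ be the distinguished member of $\sigma_c^1$. By Lemma \ref{l:size}(c), $Y$ spans $D$.

If we are in case (II) and $c=t_1$, then $(C,D)=a_1$, and $\size{\sigma_c+a_1}=\size{\sigma_c}$ says that $r(D)=r(V)$. So $r(Y)=r(V)$ and $\ell=r(X)\ge r(A_1)$, which is false. This proves the second assertion.

Otherwise $(C,D)\in\sigma_c$. If $c^2$ exists, then $(C,D)\in\sigma_c^2$, and Lemma \ref{l:size}(b) applied to $x_2=(Y,X)$ gives $w(c^2)\le\ell$.
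\end{proof}

By Lemma \ref{l:paths}, $P_0$ has a copy of weight greater than $\ell$. In case (I) it has no copy, a contradiction. In case (II), the same lemma shows that the one-vertex path $t_i$ has a copy of weight $w(t_i)$. By Claim \ref{c:star} this copy is not $t_i^i$, so $(\star)$ gives $w(t_i^i)\le\ell$. As $t_i^i$ lies on $P_0^i$ for $i=1,2$, both copies of $P_0$ have weight at most $\ell$, again a contradiction.
\end{proof}

\section{Applications}\label{s:app}
Let $\F_{\le p}$ be the family of all stars of size at most $p$. It is fixed under shifting by Lemma \ref{l:size}(a). For this family, $a$ is addable at $t$ as soon as $\sigma_t+a$ is a star.

\subsection{Graphs}
Let $S$ consist of the separations $(A,B)$ of $V=V(G)$ with no edge between $A\setminus B$ and $B\setminus A$, and let $r(X)=|X|$. We use the standard correspondence between tree-decompositions of $G$ and $S$-trees over stars \cite{DO2}. The bag at $t$ is $\bigcap_{(C,D)\in\sigma_t}D$, which has $\size{\sigma_t}$ elements, and the order of an edge $uv$ is $|V_u\cap V_v|$.

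Apply Theorem \ref{t:lean} to $\F_{\le\tw(G)+1}$. If $Z_i\subseteq V_{t_i}$, then $(Z_i,V)$ is addable at $t_i$. By Menger's theorem, $\lambda((Z_1,V),(V,Z_2))$ is the largest number of disjoint $Z_1$--$Z_2$ paths. This gives Theorem \ref{t:thomas}. The other applications to graphs in \cite[Section 5]{E} follow from Theorems \ref{t:link} and \ref{t:lean} as they do there.

\subsection{Matroid tree-width}
Let $M$ be a matroid on $E$ with rank function $r$, and let $S$ be the universe of all ordered bipartitions of $E$. Following Hlin\v{e}n\'y and Whittle \cite{HW}, a \emph{tree-decomposition} of $M$ is a tree $T$ with a map $\tau\colon E\to V(T)$. Label each oriented edge $(u,v)$ by $(A,B)$, where $A$ and $B$ are the sets of elements mapped to the components of $T-uv$ containing $u$ and $v$. This gives an $S$-tree over stars. The \emph{width} of the decomposition is $\max_t\size{\sigma_t}$, and $\tw(M)$ is the least possible width.

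Every $S$-tree over stars arises in this way. Indeed, given $e\in E$, direct each edge so that $e$ lies in the second side of its label. The first sides in a star are disjoint, so no vertex has two outgoing edges. Hence all edges point towards one vertex, which we take as $\tau(e)$.

For disjoint $Z_1,Z_2\subseteq E$ let $\lambda(Z_1,Z_2)$ be the least order of a bipartition $(X,Y)$ with $Z_1\subseteq X$ and $Z_2\subseteq Y$.

\begin{defn}[\cite{E}]\label{d:mat}
A tree-decomposition of $M$ is \emph{lean} if, whenever $Z_1\subseteq\tau^{-1}(t_1)$ and $Z_2\subseteq\tau^{-1}(t_2)$ are disjoint sets of the same rank $k$ with $\lambda(Z_1,Z_2)<k$, some edge of $t_1Tt_2$ has order less than $k$. It is \emph{linked} if its $S$-tree is.
\end{defn}

\begin{theorem}\label{t:matroid}
Every matroid $M$ has a tree-decomposition of width $\tw(M)$ which is both lean and linked.
\end{theorem}
\begin{proof}
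Take the tree given by Theorem \ref{t:lean} for $\F_{\le\tw(M)}$. For $Z_1,Z_2$ as in Definition \ref{d:mat}, the separation $a_i=(Z_i,E\setminus Z_i)$ is addable at $t_i$, and $a_1\le a_2^*$. Since $\lambda(a_1,a_2^*)=\lambda(Z_1,Z_2)<k=r(Z_i)$, some edge of $t_1Tt_2$ has order $\lambda(Z_1,Z_2)<k$.
\end{proof}

\begin{remark}
If only leanness in the sense of Definition \ref{d:mat} is wanted, as in \cite[Theorem 5.14]{E}, there is a direct proof. Start from a decomposition $(T,\tau)$ of width $\tw(M)$. For each component $K$ of $M$ take a copy of $T$, map $K$ into it by $\tau$, and join the copies into one tree by new edges. These edges have order $0$. The width does not increase: the size at a vertex is a sum of non-negative terms, one for each component, and in the copy for $K$ the term for $K$ is unchanged while the others vanish.

Now move each element $e$ to a new leaf adjacent to its vertex. The size at that vertex does not increase, and the leaf has size $r(\{e\})$, which is at most $\tw(M)$ by \eqref{e:low}. Each vertex now receives at most one element, so Definition \ref{d:mat} concerns only pairs $e,f$ with $\lambda(\{e\},\{f\})=0$. Such elements lie in different components of $M$, so the path between their leaves contains an edge of order $0$.

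This construction does not give linkedness, and it does not replace Theorem \ref{t:lean} for graphs or for general families of stars.
\end{remark}

\end{document}
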